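\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bm}{{\boldsymbol{\mu}}}
\newcommand{\Pol}{\mathrm{Pol}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Exceptional parameters of cyclic quivers]
{Exceptional parameters for the quiver Hecke algebras of cyclic quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quiver Hecke algebra of a cyclic quiver depends on a parameter $t$.
When $t=1$ or $t$ is transcendental, the multiplicities in its standard
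modules are given by the local intersection cohomology of nilpotent orbit
closures. We prove that this fails, for all sufficiently long cycles,
whenever $t$ is an algebraic number with no positive real conjugate. The
reason is that, up to a monomial factor, every polynomial with positive,
strictly log-concave rational coefficients occurs as a one-by-one Gram matrix.
\end{abstract}
\maketitle

\section{Introduction}
At a primitive $n$-th root of unity, the composition multiplicities of standard
modules for the affine Hecke algebra of $GL_d$ are dimensions of intersection
cohomology stalks, on the nilpotent orbit closures of the cyclic quiver
$\Delta_n$. This is Ginzburg's formula, which underlies Ariki's theorem
\cite{ariki} that the simple modules give the dual canonical basis. For
orbits with at most two rows, the stalks were determined geometrically by
Henderson \cite{henderson}.

The same modules can be regarded as modules for the quiver Hecke algebra of
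$\Delta_n$, and this algebra belongs to a family $R(t)$, $t\in\C^\times$, in
which the affine Hecke algebra corresponds to $t=1$ (see \S2). All members of the
family categorify the same quantum group. So one wants to know which of them
give the dual canonical basis, or equivalently obey Ginzburg's formula. We
call the remaining values of $t$ \emph{exceptional}.

The main result of this paper (Theorem \ref{mainthm} below) is that every
nonzero algebraic number with no positive real conjugate is exceptional once $n$ is
large enough. Thus $-2$ is exceptional, as are all negative rationals and all
non-real Gaussian rationals. As $n$ varies, the exceptional parameters
form a dense subset of $\C$.

The question was taken up by Kashiwara \cite{kashiwara}, who proved that
generic parameters give the dual canonical basis, and gave an example of a special
parameter which does not. Recently Murata \cite{murata} showed that the
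imaginary strata of $R(t)$ are governed by the Hecke algebras of symmetric
groups with parameter $t$. This accounts for exceptional behaviour at roots of
unity, and to our knowledge no other exceptional values were known. Our method
owes most to Williamson \cite{torsion}, who produced torsion in the
intersection cohomology of Schubert varieties by encoding words in divided
difference operators as one-by-one intersection forms (see also
\cite{hewilliamson}, and \cite{james} for quiver Hecke algebras in positive
characteristic). There the aim is to produce an integer with a large prime
factor. Here we must produce a polynomial with a prescribed irreducible
factor. The new ingredient is a way of arranging several such words around
the cycle, so that the resulting polynomials are multiplied coefficient by
coefficient.

In \S3 we state the result and its limitations. In \S4 we reduce it to the
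calculation of a contravariant form. Section 5 contains three Lemmas on
log-concave sequences and divided differences, and Section 6 describes the
multisegments to which they are applied. Section 7 completes the proof.

We write $e_j$, $h_j$ and $s_\nu$ for the elementary, complete and Schur
symmetric polynomials, and $x_+$ for $\max\{x,0\}$.

\section{Quiver Hecke Algebras of Cyclic Quivers}
Fix $n\geq 3$ and $t\in\C^\times$, and let $I=\Z/n\Z$ be the vertex set of
$\Delta_n$. We call elements of $I$ \emph{colours}; the colours $i$ and $i\pm1$ are
\emph{adjacent}. Put $t_i=t$ if $i=-1$ and $t_i=1$ otherwise, and define
\[ Q_{i,i+1}(u,v)=Q_{i+1,i}(v,u)=t_iu-v. \]
Let $Q_{i,i}=0$, and $Q_{i,j}=1$ in the remaining cases. The \emph{quiver
Hecke algebra} $R(t)=R_d(t)$ of \cite{kl,rouquier} is the $\C$-algebra
generated by orthogonal idempotents $e(\bi)$ ($\bi\in I^d$) with sum $1$,
commuting elements $x_1,\cdots,x_d$ which commute with the $e(\bi)$, and
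elements $\tau_1,\cdots,\tau_{d-1}$, subject to
\begin{gather*}
\tau_re(\bi)=e(s_r\bi)\tau_r,\qquad
\tau_r\tau_s=\tau_s\tau_r\quad(|r-s|>1),\\
(\tau_rx_s-x_{s_r(s)}\tau_r)e(\bi)
=\delta_{i_r,i_{r+1}}(\delta_{s,r+1}-\delta_{s,r})e(\bi),\\
\tau_r^2e(\bi)=Q_{i_r,i_{r+1}}(x_r,x_{r+1})e(\bi),
\end{gather*}
and
\begin{multline*}
(\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r)e(\bi)\\
=\delta_{i_r,i_{r+2}}
\frac{Q_{i_r,i_{r+1}}(x_r,x_{r+1})-Q_{i_r,i_{r+1}}(x_{r+2},x_{r+1})}
{x_r-x_{r+2}}\,e(\bi).
\end{multline*}
Here $s_r$ is the transposition $(r,r+1)$. By rescaling the generators, any
quiver Hecke algebra of type $A_{n-1}^{(1)}$ over $\C$ can be put in this form
(see \cite{aip}).

The algebra is graded, with $\deg x_r=2$, and $\deg\tau_re(\bi)$ equal to
$-2$, $1$ or $0$ according as $i_r$ and $i_{r+1}$ are equal, adjacent or
neither. It has an anti-automorphism $\psi$ fixing the generators. By
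\cite[\S3.2]{rouquier}, it acts on
$\Pol=\bigoplus_\bi\C[x_1,\cdots,x_d]e(\bi)$, with $x_r$ and $e(\bi)$ acting in
the obvious way, and
\begin{equation} \label{poleqn}
\tau_r\cdot fe(\bi)=
\begin{cases}
\dfrac{s_rf-f}{x_r-x_{r+1}}\,e(\bi)&\text{if }i_r=i_{r+1},\\[2mm]
(t_ix_r-x_{r+1})(s_rf)\,e(s_r\bi)&\text{if }(i_r,i_{r+1})=(i+1,i),\\
(s_rf)\,e(s_r\bi)&\text{otherwise.}
\end{cases}
\end{equation}
By a \emph{simple module} we always mean a graded one, taken up to shift of
grading. The \emph{character} of a finite-dimensional module $L$ is the
function $\bi\mapsto\dim e(\bi)L$. The characters of the simple modules are
linearly independent \cite{kl}.

A \emph{multisegment} $\bm$ is a finite family of intervals $[a,b]\subset\Z$,
which we call its \emph{rows}. A \emph{box} is a pair $(\rho,y)$ where $\rho$
is a row and $y\in\rho$. Its \emph{position} is $y$, and its colour is $y$ modulo
$n$. A \emph{shuffle} of $\bm$ is an ordering
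$\sigma=(\sigma_1,\cdots,\sigma_d)$ of all the boxes in which each row appears in
increasing order. Its \emph{word} $\bi(\sigma)\in I^d$ is the sequence of
colours. Each row defines a one-dimensional module, and the \emph{standard
module} $M_\bm(t)$ is the induction product of these. We only need its
character, which depends neither on $t$ nor on the order of the factors:
\begin{equation} \label{chareqn}
\dim e(\bi)M_\bm(t)=\#\{\text{shuffles $\sigma$ of $\bm$}\,|\,\bi(\sigma)=\bi\}.
\end{equation}

\section{Exceptional Parameters}
Multisegments, with rows taken up to translation by $n$, parametrize the
nilpotent orbits $\mathcal{O}_\bm$ of $\Delta_n$. Following \cite{henderson},
let $\tilde{K}_{\bl,\bm}$ be the Poincar\'e polynomial of the local
intersection cohomology of $\overline{\mathcal{O}_\bl}$ at a point of
$\mathcal{O}_\bm$. The isomorphism of \cite{bk,rouquier} identifies the simple
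$R(1)$-modules with simple modules of the affine Hecke algebra. These are
indexed by the aperiodic multisegments $\bl$, and Ginzburg's formula
(\cite[Chapter 8]{cg}, \cite[\S3]{henderson}) reads
\begin{equation} \label{ginzburgeqn}
[M_\bm(1):L_\bl]=\tilde{K}_{\bl,\bm}(1).
\end{equation}
Their characters form the dual canonical basis \cite{ariki,vv}.

Say that $t$ is \emph{exceptional for $\Delta_n$} if, for some $d$, the set of
characters of the simple $R_d(t)$-modules differs from that for $R_d(1)$.
Kashiwara's theorem \cite{kashiwara} says that the characters for an
indeterminate parameter are those for $t=1$. So an exceptional parameter must be
algebraic. The main result of this paper is:
\begin{theorem} \label{mainthm}
Let $t\in\C^\times$ be an algebraic number, none of whose conjugates over $\Q$
is a positive real number. Then $t$ is exceptional for $\Delta_n$ for all
sufficiently large $n$. Moreover, for each such $n$ there is a multisegment
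$\bm$ for which the composition length of $M_\bm(t)$ is strictly greater than
$\sum_{\bl\text{ aperiodic}}\tilde{K}_{\bl,\bm}(1)$.
\end{theorem}

The hypothesis says exactly that $t$ is a root of a nonzero polynomial with
nonnegative integer coefficients (see Lemma \ref{multiplelemma}). Equivalently,
the field $\Q(t)$ has no ordering in which $t$ is positive. So if the dual
canonical basis is to appear for all $n$, it is not enough to have
characteristic zero and to avoid roots of unity: a positivity condition is
needed. The proof is effective, and shows for instance that $t=-2$ is
exceptional for all $n\geq69$.

\begin{remark}
Theorem \ref{mainthm} falls short of a complete classification in two ways.
Our bound on $n$ depends on $t$, so the exceptional set of a single quiver is not
determined. And we prove nothing about algebraic numbers which have a positive
conjugate; the polynomials we construct cannot vanish at such numbers.
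\end{remark}

\section{Standard Modules and Contravariant Forms}
Our calculations take place in a seminormal model of the standard module, of a
familiar kind (compare \cite{humathas}). Fix a multisegment $\bm$ whose rows
all have length less than $n$, so that boxes of equal colour lie in different
rows. Suppose that $\sigma_0$ is a shuffle of $\bm$ which is \emph{the only
shuffle with its word} $\bj=\bi(\sigma_0)$. By \eqref{chareqn}, $M_\bm(t)$ has
exactly one composition factor $L(t)$ with $e(\bj)L(t)\neq0$.

Let $A=\C[z]$ and $K=\C(z)$, with $\deg z=2$. For each row $\rho$ choose a
nonzero scalar multiple $z_\rho$ of $z$, so that $z_\rho/z_{\rho'}$ is not an
integral power of $t$ when $\rho\neq\rho'$. For a box $p=(\rho,y)$, put
\[ c_p=\varepsilon_yz_\rho,\text{ where }\varepsilon_y=t^{\lfloor y/n\rfloor}. \]
Note that $t_y\varepsilon_y=\varepsilon_{y+1}$. For distinct boxes $p,q$, define
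\[ \beta(p,q)=
\begin{cases}
(c_p-c_q)^{-1}&\text{if $p$ and $q$ have equal colours},\\
t_ic_p-c_q&\text{if $p$ has colour $i$ and $q$ has colour $i+1$},\\
1&\text{otherwise.}
\end{cases} \]
This is nonzero if $p$ and $q$ lie in different rows, and zero if $q$ is the
next box after $p$ in its row.

An \emph{inversion} of a shuffle $\sigma$ is a pair $(p,q)$ such that $p$
precedes $q$ in $\sigma_0$ and follows $q$ in $\sigma$. Set
\[ \gamma(\sigma)=\prod_{\text{inversions }(p,q)}
\frac{\beta(q,p)}{\beta(p,q)}. \]
Let $d(\sigma)$ be the number of inversions with adjacent colours, minus twice
the number with equal colours.

For each shuffle $\sigma$, let $v_\sigma:\Pol\to A$ be the map which evaluates
the $\bi(\sigma)$-component at $x_r=c_{\sigma_r}$. Different shuffles with the
same word give different points, so the $v_\sigma$ are linearly independent
over $K$. Let $V$ be their $K$-span, with the symmetric bilinear form
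$(v_\sigma,v_{\sigma'})=\delta_{\sigma,\sigma'}\gamma(\sigma)$. Declare
$v_\sigma$ to have degree $\frac12\deg\gamma(\sigma)$, so that the form is
homogeneous of degree $0$. We let $R(t)$ act on maps $v:\Pol\to K$ by
$(av)(f)=v(\psi(a)f)$.

\begin{lemma} \label{formlemma}
Let $N$ be the $A$-span of $R(t)v_{\sigma_0}$.
\begin{enumerate}
\item $N$ is a graded $A$-lattice in $V$. Its elements map $\Pol$ into $A$,
and the form is $A$-valued on $N$.
\item For each shuffle $\sigma$, $e(\bi(\sigma))N$ contains a nonzero vector of
degree $d(\sigma)$.
\item For each word $\bi$, $\dim e(\bi)L(t)$ is the rank of the form on
$e(\bi)(N/zN)$.
\item If $t$ is not exceptional, $L(t)$ and $L(1)$ have the same character.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $x_rv_\sigma=c_{\sigma_r}v_\sigma$. If $p=\sigma_r$ and
$q=\sigma_{r+1}$, then \eqref{poleqn} gives
\[ \tau_rv_\sigma=
\begin{cases}
\beta(p,q)(v_{s_r\sigma}-v_\sigma)&\text{if $p$ and $q$ have equal colours},\\
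\beta(p,q)v_{s_r\sigma}&\text{otherwise.}
\end{cases} \]
When $s_r\sigma$ is not a shuffle, $\beta(p,q)=0$; so $V$ is an $R(t)$-module.
When $s_r\sigma$ is a shuffle, we have
$\beta(p,q)\gamma(s_r\sigma)=\beta(q,p)\gamma(\sigma)$. This shows both that the
generators act with the correct degrees, and that $(av,v')=(v,\psi(a)v')$.

Elements of $N$ take values in $A$ because $v_{\sigma_0}$ does. Evaluation on
finitely many polynomials therefore embeds $N$ in a free $A$-module of finite
rank. Also $e(\bj)N=Av_{\sigma_0}$, whence
$(av_{\sigma_0},a'v_{\sigma_0})=(v_{\sigma_0},\psi(a)a'v_{\sigma_0})\in A$.

If $\sigma$ has $\ell$ inversions, it can be reached from $\sigma_0$ by $\ell$
adjacent transpositions, each interchanging boxes in different rows. The
corresponding product of $\tau_r$'s has degree $d(\sigma)$ on $e(\bj)$. It sends
$v_{\sigma_0}$ to a nonzero multiple of $v_\sigma$, plus terms indexed by
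shuffles with fewer inversions. This proves (2), and shows that $N$ spans $V$,
which completes (1).

It follows that $N/zN$ has the character \eqref{chareqn}, and hence the same
composition factors as $M_\bm(t)$. Let $L$ be its quotient by the radical of
the form. This is generated by $v_{\sigma_0}$, and is nonzero since
$\gamma(\sigma_0)=1$. If $0\neq v\in L$, then $(v,av_{\sigma_0})\neq0$ for some
$a$, so $e(\bj)\psi(a)v$ is a nonzero multiple of $v_{\sigma_0}$. Hence $L$ is
simple and $L\cong L(t)$, which gives (3).

If $t$ is not exceptional, \eqref{chareqn} has the same expansion in simple
characters for $R(t)$ as for $R(1)$. Only one term of the expansion involves
the word $\bj$, so (4) follows.
\end{proof}

\section{Preliminary Lemmas}
Call a real polynomial $\sum_{j=0}^Da_jT^j$ \emph{log-concave} if all $a_j>0$
and $a_j^2\geq a_{j-1}a_{j+1}$, and \emph{strictly log-concave} if these
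inequalities are strict. Results such as the following are well known (compare
\cite{odlyzko}); we include a proof of the form we need.
\begin{lemma} \label{multiplelemma}
If $g\in\Q[T]$ has no root in $[0,\infty)$, then $g$ divides a strictly
log-concave polynomial in $\Q[T]$.
\end{lemma}
\begin{proof}
Let $0<\theta\leq\pi$. For integers $N\geq0$ and $0\leq\epsilon\leq1$, put
\[ S(N+\epsilon)=\sum_{j=-N}^{N}\cos j\theta+2\epsilon\cos(N+1)\theta. \]
This is a continuous function on $[0,\infty)$, with
$S(N)=\sin((N+\frac12)\theta)/\sin\frac{\theta}{2}$. So $S(0)=1$, while
$S(N)\leq0$ for the first $N$ such that $(N+\frac12)\theta\geq\pi$. A zero of
$S$ gives a log-concave polynomial, with coefficients
$(\epsilon,1,\cdots,1,\epsilon)$, vanishing at $e^{\pm\sqrt{-1}\theta}$. After
rescaling $T$, we see that each irreducible real factor of $g$ divides a
log-concave polynomial.

If $c_j=\sum_ia_ib_{j-i}$, the Cauchy-Binet formula gives
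\[ c_j^2-c_{j-1}c_{j+1}=\sum_{i\leq i'}(a_ia_{i'}-a_{i-1}a_{i'+1})
(b_{j-i'}b_{j-i}-b_{j-i'-1}b_{j-i+1}). \]
For log-concave factors, all the terms are nonnegative. Thus products of
log-concave polynomials are log-concave, and $g$ divides one, say
$\sum_{i=0}^Da_iT^i$. Its product with $(1+T)^D$ is strictly log-concave: the
term $i=i'=0$ is positive for $0\leq j\leq D$, and the term $i=i'=D$ is
positive for $D\leq j\leq2D$. So $gg'$ is strictly log-concave for some real
polynomial $g'$. This is an open condition on the coefficients of $g'$, so we
can take them to be rational.
\end{proof}

A \emph{tent} is a function on $\Z$ of the form
\[ \Lambda_{a,b,H}(j)=\min\{j-a,\,b-j,\,H\}_+, \]
where $a,b,H$ are integers with $H\geq1$ and $a+2H\leq b$. Translates and
reflections of tents are tents.
\begin{lemma} \label{tentlemma}
Let $\sum_{j=0}^Da_jT^j\in\Q[T]$ be strictly log-concave. The function
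$j\mapsto a_j$, extended by zero to $\Z$, is a positive constant times a
product of tents.
\end{lemma}
\begin{proof}
The tent $\Lambda_{-1,D+1,1}$ is the indicator function of $[0,D]$, so we only
need agreement on this interval. The ratios $r_j=a_j/a_{j-1}$ are strictly
decreasing. The sequence is the product of one with ratios $\max\{r_j,1\}$ and
one with ratios $\min\{r_j,1\}$. Using the reflection $j\mapsto D-j$ for the
second, we may assume that
\[ r_1>\cdots>r_\kappa>1=r_{\kappa+1}=\cdots=r_D. \]
We use induction on $\kappa$, the case $\kappa=0$ being trivial. For an integer
$c\geq1$, the function $\min\{j,\kappa\}+c$ agrees on $[0,D]$ with
$\Lambda_{-c,b,\kappa+c}$ for large $b$. The product of these functions over
$P\leq c<P'$ has $j$-th ratio
\[ \frac{P'+j-1}{P+j-1}\text{ if }j\leq\kappa,\qquad 1\text{ if }j>\kappa. \]
Since $r_\kappa$ is rational, there are arbitrarily large $P<P'$ for which the
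$\kappa$-th ratio is exactly $r_\kappa$. As $P\to\infty$, the earlier ratios
tend to $r_\kappa$ also. So for large $P$, dividing by this product leaves a
sequence of the same kind, with $\kappa-1$ in place of $\kappa$.
\end{proof}

Now fix $k\geq1$, and put $m=k+2$. On $\Z[u_1,\cdots,u_m]$ we have the divided
differences $\partial_sF=(F-s_sF)/(u_s-u_{s+1})$ for $1\leq s<m$, and the
operator $U$ of multiplication by $u_1$. A \emph{program} is a word
$\Phi=\phi_1\cdots\phi_w$ in these operators in which the number of divided
differences exceeds the number of $U$'s by $k$. As an operator, it lowers
polynomial degree by $k$, and commutes with multiplication by symmetric
polynomials in $u_1,\cdots,u_m$. Define
\[ a_\Phi(j)=\Phi\bigl(u_1^{k-j}h_j(u_1,u_2)\bigr)\in\Z,
\text{ for }0\leq j\leq k. \]
\begin{lemma} \label{programlemma}
Let $\Lambda_{a,b,H}$ be a tent with $a\geq-1$ and $b-1\leq k\leq a+b$. There
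is a program $\Phi$ such that $a_\Phi(j)=\Lambda_{a,b,H}(j)$ for $0\leq j\leq k$.
\end{lemma}
\begin{proof}
In this proof, symmetric polynomials are in $u_1,u_2$. Let $\nu=(b-1,a+H)$.
Since $\nu_1\leq m-2$, $s_\nu$ is the Schubert polynomial of a Grassmannian
permutation in $S_m$. The corresponding product $\Psi$ of $|\nu|$ divided
differences sends $s_\nu$ to $1$, and kills all other Schur polynomials of
that degree (see \cite[Chapter IV]{macdonald}). Put
\[ \Phi=\Psi\,\partial_1U^H\,\partial_1U^{a+b-k+1}. \]
This is a program. Since $\partial_1(u_1^{c+1}F)=h_cF$ for symmetric $F$,
$a_\Phi(j)$ is the coefficient of $s_\nu$ in $h_{H-1}h_{a+b-j}h_j$. Now
$h_{a+b-j}h_j$ is the sum of the $s_{(a+b-i,i)}$ for
$0\leq i\leq\min\{j,a+b-j\}$. By Pieri's rule, such a term contributes $1$ if
\[ b-1\geq a+b-i\geq a+H\geq i, \]
and $0$ otherwise. As $a+H\leq b-H$, this condition is just $a<i\leq a+H$. The
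number of such $i$ is $\Lambda_{a,b,H}(j)$.
\end{proof}

To a sequence of programs $\Phi_1,\cdots,\Phi_M$ with the same $k$, attach the
polynomial
\begin{equation} \label{feqn}
f(T)=\sum_{j=0}^ka_{\Phi_1}(j)\cdots a_{\Phi_M}(j)\,T^j.
\end{equation}
\begin{corollary} \label{realcor}
If $F\in\Q[T]$ is strictly log-concave, there are programs
$\Phi_1,\cdots,\Phi_M$ with $M\geq3$ such that $f(T)=cT^eF(T)$, for some $c>0$
and $e\geq0$.
\end{corollary}
\begin{proof}
Take the tents of Lemma \ref{tentlemma}, repeating the indicator function if
necessary to have at least three. Choose an integer $Z\geq 1$ such that all their
parameters $a,b$ lie in $[-Z,Z]$. After translation by $3Z$, they satisfy the
conditions of Lemma \ref{programlemma} with $k=4Z$.
\end{proof}
\begin{example} \label{twoexample}
Let $k=2$, and take
\[ \Phi_1=\partial_1\partial_3\partial_2\,\partial_1U^2\,\partial_1U,\qquad
\Phi_2=\Phi_3=\partial_1\partial_3\partial_2\,\partial_1U\,\partial_1U^2. \]
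Then $a_{\Phi_1}=(1,2,1)$ and $a_{\Phi_2}=(0,1,1)$, so $f(T)=T(2+T)$.
\end{example}
\begin{remark}
Corollary \ref{realcor} is in the spirit of Huh's theorem \cite{huh} that
log-concave sequences of positive integers are, up to a multiple, the
multidegrees of irreducible subvarieties of a product of two projective spaces.
\end{remark}

\section{Description of the Multisegments}
Fix programs $\Phi_1,\cdots,\Phi_M$ with the same $k$, where $M\geq3$. Let $w_l$ be
the length of $\Phi_l$, let $W=\max_lw_l$, and let $C$ be the total number of
divided differences in all the programs. Suppose that
\begin{equation} \label{neqn}
n\geq M(2W+m+3).
\end{equation}
Then we can choose integers $2W=y_1<\cdots<y_M<y_{M+1}=y_1+n$ whose successive
differences are at least $2W+m+3$. The \emph{zones} $[y_l-2W,y_l+m-1]$, for
$1\leq l\leq M$, lie in $[0,n-1]$, and modulo $n$ they are separated by gaps of
at least three colours. Put $g_l=y_l-w_l$ and $b_l=y_{l+1}-1$.

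The multisegment $\bm$ has the following rows for each $l$:
\begin{itemize}
\item the $m$ rows $[g_l+s-1,b_l]$, $1\leq s\leq m$, which form the $l$-th
\emph{core};
\item a row $[g_l-h,g_l+h-2]$, called a \emph{leaf}, for each $h$ such that the
$h$-th letter of $\Phi_l$ (from the left) is $U$.
\end{itemize}
All these rows have length less than $n$. The leaves of $\Phi_l$ lie in the
$l$-th zone, and the $l$-th core runs from the $l$-th zone into the next one.
We number the cores modulo $M$.

Next we define two words $\bj$ and $\bi$, with letters taken modulo $n$. Write
\[ E(a,b)=(a,a+1,\cdots,b),\qquad D(y)=(y+m-1,\cdots,y+1,y), \]
and let $D_s(y)$ be $D(y)$ with the letters $y+s$ and $y+s-1$ interchanged.
Each word begins with a sequence of \emph{rounds}, one for each letter of
$\Phi_1$, then one for each letter of $\Phi_2$, and so on. For the $h$-th letter
$\phi$ of $\Phi_l$, put $y=g_l+h-1$. The round is as follows:
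\[ \begin{array}{c|c|c}
\phi&\text{in }\bj&\text{in }\bi\\ \hline
\partial_s&D(y)&D_s(y)\\
U&D(y)\,E(g_l-h,y-1)&E(g_l-h,y-1)\,D(y)
\end{array} \]
To finish the words, let $X$, $Y$, $G$, $G'$ be the concatenations, over
$l=1,\cdots,M$, of
\begin{align*}
X_l&=(y_l+m-1,\cdots,y_l+2,y_l+1),\\
Y_l&=(y_l),\\
G_l&=E(y_l+m,b_l)\,E(y_l+m-1,b_l)\cdots E(y_l+3,b_l),\\
G'_l&=E(y_l+2,b_l)\,E(y_l+1,b_l).
\end{align*}
After the rounds, $\bj$ ends with $XYGG'$, and $\bi$ ends with $XGYG'$.

Think of a shuffle as reading the boxes one at a time. At any moment, the
\emph{front} of a row $[a,b]$ is the position of its first unread box, or $b+1$
if the row is finished. A letter of the word must be read from an unfinished
row whose front has that colour.

\begin{lemma} \label{shufflelemma}
There is exactly one shuffle $\sigma_0$ with word $\bj$. A shuffle with word
$\bi$ is given by $C$ successive binary choices: at the letter $y+s$ of each
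round $D_s(y)$, two rows of the core have front $y+s$, and either may be read.
Two unfinished rows of a core have equal fronts at no other moment.
\end{lemma}
\begin{proof}
During the rounds for $\Phi_l$, the unfinished rows belonging to other programs
have their fronts in other zones, and play no part. We claim that before the
$h$-th round, the fronts of the $l$-th core are $y,y+1,\cdots,y+m-1$, the
leaves of earlier rounds are finished, and the other leaves are unread. This
is true for $h=1$. The subword $D(y)$ advances each row of the core by one
step, starting with the foremost. The subword $E(g_l-h,y-1)$ can only read the
leaf of this round, since later leaves start further back and the core is
further ahead. In $D_s(y)$, the letter $y+s-1$ brings a second row to front
$y+s$, the next letter advances one of these two, and all other letters are
forced. In each case the fronts end up as $y+1,\cdots,y+m$, which proves the
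claim.

After all the rounds, the leaves are finished and the $l$-th core has fronts
$y_l,\cdots,y_l+m-1$. The intervals $[y_l,b_l]$ partition the colours, so
$X_l,Y_l,G_l,G'_l$ are read from the $l$-th core. The word $X_l$ advances all
its rows except the rearmost, and $Y_l$ advances the rearmost. The word $G_l$
finishes the $k$ foremost rows in turn, and $G'_l$ finishes the other two. No
choices arise, in either order.
\end{proof}

We call these $C$ moments \emph{collisions}. At each collision one row
\emph{goes} and the other \emph{stays}. Lemma \ref{shufflelemma} lets us apply
\S4 to $\bm$ and $\sigma_0$.

Let $\sigma$ be a shuffle with word $\bi$. Between rounds, write
$u_1,\cdots,u_m$ for the elements $z_\rho$ attached to the rows of a core, listed
from the rearmost front to the foremost. Let $u_s^{(l)}$ be these elements for
the $l$-th core after its last round. Define
\begin{align*}
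\Delta(\sigma)&=\prod_{\text{collisions}}(z_{\mathrm{stays}}-z_{\mathrm{goes}}),\\
\Pi(\sigma)&=\prod_{\text{leaves }\rho}(z_\rho-u_1)\cdot
\prod_{l=1}^M\prod_{s=3}^m\bigl(t^{\delta_{l,M}}u_s^{(l)}-u_1^{(l+1)}\bigr).
\end{align*}
In the factor for a leaf, $u_1$ refers to the core of the same program, at the
round in which the leaf is read. There are $C-Mk$ leaves, so $\Delta(\sigma)$
and $\Pi(\sigma)$ each have $C$ factors.

\begin{lemma} \label{normlemma}
For every shuffle $\sigma$ with word $\bi$, we have
$\gamma(\sigma)=\Delta(\sigma)\Pi(\sigma)$. For at least one of them,
$d(\sigma)=0$.
\end{lemma}
\begin{proof}
Only inversions with equal or adjacent colours contribute to $\gamma(\sigma)$
and $d(\sigma)$, and we consider no others. There are three cases.

\textbf{Case 1:} one of the boxes lies in a leaf.\newline
The leaves are read in the same order in $\sigma$ as in $\sigma_0$. A leaf of
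$\Phi_l$ is read before the $(l-1)$-th core leaves its own zone. So the other
box must lie in the $l$-th core. Let $y-1$ be the last position of the leaf. In
$\sigma_0$, all boxes of this core in positions $\leq y$ precede the leaf. The
same holds in $\sigma$, except for the box in position $y$ of the rearmost row.
So each leaf $\rho$ gives one inversion, which contributes $z_\rho-u_1$ to
$\gamma(\sigma)$ and $1$ to $d(\sigma)$.

\textbf{Case 2:} the boxes lie in different cores.\newline
The cores must be consecutive, say the $l$-th and the $(l+1)$-th. The box of
the $l$-th core is read during $G_l$ or $G'_l$. The box of the $(l+1)$-th core is
read during the rounds, unless it is the one read by $Y_{l+1}$. So the
inversions pair this last box with the final boxes of the $k$ rows read by
$G_l$. They contribute the factors $t^{\delta_{l,M}}u_s^{(l)}-u_1^{(l+1)}$, for
$3\leq s\leq m$; the parameter appears because $b_M\geq n$. Each adds $1$ to
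$d(\sigma)$.

Together, Cases 1 and 2 contribute $\Pi(\sigma)$ to $\gamma(\sigma)$, and $C$ to
$d(\sigma)$.

\textbf{Case 3:} the boxes lie in rows $\rho,\rho'$ of the same core.\newline
Say that $\rho$ starts ahead of $\rho'$, and let $\eta$ be the front of $\rho$
minus the front of $\rho'$. In $\sigma_0$, $\eta$ is positive until both rows
are finished, so $(\rho,y)$ precedes $(\rho',y')$ whenever $y'\geq y-1$. Now
consider the moment at which $\sigma$ is about to read $(\rho,y)$. Its inversions
with the boxes $(\rho',y')$, and their contributions, depend on the current
value of $\eta$:
\[ \begin{array}{c|c|c|c}
\eta&y'&\gamma&d\\ \hline
\geq1&\text{none}&1&0\\
0&y-1&\varepsilon_y(z_{\rho'}-z_\rho)&1\\
-1&y-1,\,y&\varepsilon_y(z_\rho-z_{\rho'})&-1\\
\leq-2&y-1,\,y,\,y+1&\varepsilon_y/\varepsilon_{y+1}&0
\end{array} \]
The value $\eta=0$ occurs at the collisions of $\rho$ with $\rho'$, and when
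both are finished. Consider a collision in position $y$. This lies in a zone, so
$\varepsilon_y=1$. If $\rho$ goes, the contributions are $z_{\rho'}-z_\rho$ and
$1$, and there are no more before $\eta$ returns to $0$. If $\rho'$ goes, then
$\eta$ is negative until it returns to $0$. Meanwhile $\rho$ reads consecutive
positions starting with $y$, the last when $\eta=-1$ and the others when
$\eta\leq-2$. The product telescopes, and the total contributions are
$z_\rho-z_{\rho'}$ and $-1$.

Thus each collision contributes $z_{\mathrm{stays}}-z_{\mathrm{goes}}$ to
$\gamma(\sigma)$, which proves the formula. If at every collision we let the row
go which started further back, then $d(\sigma)=C-C=0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
We first prove a more precise statement.
\begin{theorem} \label{gramthm}
Let $\Phi_1,\cdots,\Phi_M$, $n$, $\bm$, $\bj$ and $\bi$ be as in \S6, and let
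$f$ be the polynomial \eqref{feqn}. For $t\in\C^\times$, let $L(t)$ be the
composition factor of $M_\bm(t)$ with $e(\bj)L(t)\neq0$. Then
\[ \dim e(\bi)L(t)=
\begin{cases}
1&\text{if }f(t)\neq0,\\
0&\text{if }f(t)=0.
\end{cases} \]
\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of $2^C$ shuffles with word $\bi$. By Lemma
\ref{normlemma}, $\deg v_\sigma=2C$ for $\sigma\in\Sigma$. So the vector
\[ v=\sum_{\sigma\in\Sigma}\frac{v_\sigma}{\Delta(\sigma)}\in e(\bi)V \]
has degree $0$. Just after a round $D_s(y)$, we have $u_s=z_{\mathrm{stays}}$
and $u_{s+1}=z_{\mathrm{goes}}$. One of the two choices leaves the list
$u=(u_1,\cdots,u_m)$ unchanged, and the other interchanges $u_s$ and $u_{s+1}$.
Hence for any polynomial $F$,
\begin{equation} \label{demeqn}
\sum_{\text{two choices}}
\frac{F(u^{\mathrm{after}})}{z_{\mathrm{stays}}-z_{\mathrm{goes}}}
=(\partial_sF)(u^{\mathrm{before}}).
\end{equation}

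We claim that $e(\bi)N$ is zero in negative degrees, and is spanned by $v$ in
degree $0$. Let $\xi_c(\sigma)$ be the value of $z_{\mathrm{goes}}$ at the
$c$-th collision. This is $v_\sigma(x_re(\bi))$, where $r$ is the place of that
collision in the word $\bi$. Once the earlier choices are fixed, $\xi_c$ takes
two distinct values. So by induction, the products $\xi_S=\prod_{c\in S}\xi_c$,
for $S\subseteq\{1,\cdots,C\}$, form a basis of the functions $\Sigma\to K$.
Suppose that $v'=\sum_\sigma\alpha_\sigma v_\sigma\in e(\bi)N$ has degree
$e\leq0$. By Lemma \ref{formlemma}(1),
\[ \langle v',\xi_S\rangle:=\sum_\sigma\alpha_\sigma\xi_S(\sigma) \]
lies in $A$, and it has degree $e-2C+2|S|$. If $e<0$, all these vanish, so
$v'=0$. If $e=0$, they vanish for $|S|<C$, and these conditions define a line in
$e(\bi)V$. The vector $v$ lies on this line, since repeated use of
\eqref{demeqn} expresses $\langle v,\xi_S\rangle$ as a homogeneous polynomial of
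degree $|S|-C$ in the $z_\rho$. So $v'\in\C v$. Finally, Lemmas
\ref{formlemma}(2) and \ref{normlemma} show that $e(\bi)N$ is nonzero in degree
$0$. The claim follows.

The form on $N/zN$ pairs degree $e$ with degree $-e$. So by Lemma
\ref{formlemma}(3), it suffices to show that $(v,v)=(-1)^Cf(t)$. By Lemma
\ref{normlemma},
\[ (v,v)=\sum_{\sigma\in\Sigma}\frac{\Pi(\sigma)}{\Delta(\sigma)}. \]
Regard the $z_\rho$ for the moment as independent variables, and apply
\eqref{demeqn} to the collisions from the last to the first. We see that this
sum is a polynomial of degree $0$, so in computing it we may set $z_\rho=0$ for
every leaf $\rho$. Each leaf then acts as $-U$, and we obtain
\[ (v,v)=(-1)^C(\Phi_1\otimes\cdots\otimes\Phi_M)
\left(\prod_{l=1}^M\prod_{s=3}^m
\bigl(u_1^{(l+1)}-t^{\delta_{l,M}}u_s^{(l)}\bigr)\right), \]
where $\Phi_l$ acts on the variables $u^{(l)}$. Expanding the product gives
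\[ (-1)^C(v,v)=\sum_{j_1,\cdots,j_M=0}^kt^{j_M}\prod_{l=1}^M
\Phi_l\bigl(u_1^{k-j_{l-1}}(-1)^{j_l}e_{j_l}(u_3,\cdots,u_m)\bigr), \]
where $j_0=j_M$, and the $l$-th factor is taken in the variables $u^{(l)}$. This
factor vanishes for degree reasons unless $j_l\geq j_{l-1}$. Going around the
cycle, we see that only the terms in which all $j_l$ have a common value $j$
survive. Now
\[ (-1)^je_j(u_3,\cdots,u_m)\equiv h_j(u_1,u_2) \]
modulo the ideal generated by the symmetric polynomials in $u_1,\cdots,u_m$
without constant term, and $\Phi_l$ kills the part of this ideal of degree $k$.
So the $l$-th factor is $a_{\Phi_l}(j)$, and the sum is $f(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Lemma \ref{multiplelemma} to the minimal polynomial of $t$, and then
Corollary \ref{realcor}. This gives programs for which $f(t)=0$ and $f(1)>0$. For
every $n$ satisfying \eqref{neqn}, Theorem \ref{gramthm} shows that
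$e(\bi)L(t)=0$ and $e(\bi)L(1)\neq0$. So $t$ is exceptional, by Lemma
\ref{formlemma}(4).

For the last assertion, form the standard module $M_\bm(T)$ over the local ring
of $\C[T]$ at $T=t$. By Kashiwara's theorem and \eqref{ginzburgeqn}, over
$\C(T)$ it has $\sum_{\bl\text{ aperiodic}}\tilde{K}_{\bl,\bm}(1)$ composition
factors, one of which has the character of $L(1)$. Intersect a composition
series with $M_\bm(T)$, and set $T=t$. This gives a filtration of $M_\bm(t)$
whose subquotients have the same characters as those factors. One subquotient
involves both $\bj$ and $\bi$, so it has $L(t)$ as a composition factor without
being equal to $L(t)$. Hence the length of $M_\bm(t)$ is strictly greater.
\end{proof}

In Example \ref{twoexample} we have $M=3$, $W=8$ and $m=4$, so \eqref{neqn} gives
the bound $n\geq69$ stated in \S3 for $t=-2$.

\begin{thebibliography}{99}
\bibitem{ariki} S.~Ariki, \emph{On the decomposition numbers of the Hecke
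algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. \textbf{36} (1996).

\bibitem{aip} S.~Ariki, K.~Iijima and E.~Park, \emph{Representation type of
finite quiver Hecke algebras of type $A_\ell^{(1)}$ for arbitrary parameters},
Int. Math. Res. Not. (2015).

\bibitem{bk} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke
algebras and Khovanov-Lauda algebras}, Invent. Math. \textbf{178} (2009).

\bibitem{cg} N.~Chriss and V.~Ginzburg, \emph{Representation Theory and Complex
Geometry}, Birkh\"auser, 1997.

\bibitem{hewilliamson} X.~He and G.~Williamson, \emph{Soergel calculus and
Schubert calculus}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{13} (2018).

\bibitem{henderson} A.~Henderson, \emph{Two-row nilpotent orbits of cyclic
quivers}, Math. Z. \textbf{243} (2003).

\bibitem{humathas} J.~Hu and A.~Mathas, \emph{Seminormal forms and cyclotomic
quiver Hecke algebras of type $A$}, Math. Ann. \textbf{364} (2016).

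\bibitem{huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces and the
chromatic polynomial of graphs}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{kashiwara} M.~Kashiwara, \emph{Notes on parameters of quiver Hecke
algebras}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{88} (2012), 97--102.

\bibitem{kl} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to
categorification of quantum groups} I, Represent. Theory \textbf{13} (2009);
II, Trans. Amer. Math. Soc. \textbf{363} (2011).

\bibitem{macdonald} I.~G.~Macdonald, \emph{Notes on Schubert Polynomials},
LACIM, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{murata} H.~Murata, \emph{Quantum imaginary Schur-Weyl duality},
arXiv:2607.01026.

\bibitem{odlyzko} A.~M.~Odlyzko and L.~B.~Richmond, \emph{On the unimodality of
high convolutions of discrete distributions}, Ann. Probab. \textbf{13} (1985).

\bibitem{rouquier} R.~Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

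\bibitem{vv} M.~Varagnolo and E.~Vasserot, \emph{Canonical bases and
KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011).

\bibitem{james} G.~Williamson, \emph{On an analogue of the James conjecture},
Represent. Theory \textbf{18} (2014).

\bibitem{torsion} G.~Williamson, \emph{Schubert calculus and torsion explosion},
J. Amer. Math. Soc. \textbf{30} (2017).
\end{thebibliography}
\end{document}
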